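# Universal event-triggered output feedback up to critical growth in the unmeasured states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peralez, Andrieu, Nadri and Serres globally stabilized, by event-triggered output feedback, triangular systems that grow linearly in the unmeasured states at a known rate that is polynomial in the output. We allow the $i$-th equation to grow like $|x_j|^{i/(j-1)}$, at an arbitrary output-dependent rate and with control coefficients of unknown sign. Below this critical growth, one fixed controller stabilizes every plant of every dimension. At critical growth it suffices to adjust the trigger threshold. We obtain Lyapunov stability, exponential convergence, arbitrarily small output overshoot, a minimum inter-event time, and an ultimate bound on the sampling rate that is independent of the initial state. Matching impossibility results show that the growth condition is sharp.

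## 1. Introduction

Consider the system

$$
\dot x_i=g_i(t,y)\,x_{i+1}+f_i(t,x)\quad(1\le i\le n),\qquad x_{n+1}:=u,\qquad y=x_1. \tag{1}
$$

### Previous results

The main theorem of [1] assumes $g_i\equiv1$ and

$$
|f_i|\le c(y)(|x_1|+\dots+|x_i|),\qquad c(y)=c_0+c_1|y|^q,
$$

with $n,c_0,c_1,q$ known. It gives a sample-and-hold output feedback with a dynamic gain $L$, driven by the continuously monitored output. A set of the form $\{x=0,\hat x=0,L\le L_{\max}\}$ is globally asymptotically stable, and there is a minimum inter-event time. The strongest related results I know are the following.

* **Event-triggered control.** Li and Liu [2] allow an unknown polynomial rate. Zhang, Jin, Li and Pan [3] also allow function control coefficients and a matched uncertainty. Schaa and Berger [4] obtain funnel tracking with an arbitrary unknown nonlinearity, but only for first-order systems.
* **Continuous-time control, linear growth in the unmeasured states.** Praly [5] allows an arbitrary known rate $c$. Wang and Liu [6] allow an arbitrary unknown rate and unknown control coefficients. A related tracking result, for any known relative degree, is [7].
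* **Continuous-time control, superlinear growth.** Andrieu, Praly and Astolfi [8] allow, with known constant coefficients, powers of $|x_j|$ in $f_i$ with exponent $\frac{1-\alpha(n-i-1)}{1-\alpha(n-j)}$, where $\alpha<1/(n-1)$. These exponents approach $i/(j-1)$ but do not reach it. Lei and Lin [9] combine higher-order terms with an output-dependent rate.
* **Obstruction.** Mazenc, Praly and Dayawansa [10] showed that faster growth can let the state escape while the output stays bounded. This rules out global output feedback.

### What is new

1. The critical exponents $i/(j-1)$ are attained in every dimension, with arbitrary output-dependent coefficients.
2. Below critical growth, a single controller works with no knowledge of the rate, the exponents, the coefficients $g_i$, their signs, or $n$. This class contains every plant of [1].
3. For $n\ge3$ both statements are sharp. No controller of finite resolution (defined in Section 2) handles all critical plants. None handles the critical growth multiplied by a factor tending to infinity, however slowly.

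To my knowledge, items 1 and 2 are new even for continuous-time controllers.

Several ingredients are classical. Switching through a prearranged list of controllers goes back to Mårtensson [11] and Fu and Barmish [12]. Miller and Davison [13] used switching to obtain small overshoot for linear plants. Alternating estimation and control phases appear in Miller [14]. Lemma 3 is of Landau–Kolmogorov type, and the planar case of Corollary 5 is Nagumo's argument.

The main point here is to keep the output in a thin tube around its *current value*, rather than around zero. In a tube of radius $r$, the critical terms have relative size $O(r^{1/n})$. Summable radii then bound the output before anything is known about the plant.

## 2. The controller and the theorems

We use the maximum norm. Empty sums and maxima are zero, and $\operatorname{sat}_a$ is the projection onto $[-a,a]$.

### 2.1 Plants

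The function $f$ is measurable in $t$ and continuous in $x$. Solutions are understood in the sense of Carathéodory and need not be unique. Put

$$
H_i(x)=\sum_{j=2}^{i}|x_j|^{i/(j-1)}.
$$

Call (1) **admissible** if for every $Y>0$ there are $G,D\ge1$ and $\kappa>0$ such that, on $\{t\ge0,\ |y|\le Y\}$, each $g_i$ is Lipschitz in $(t,y)$ and

$$
G^{-1}\le|g_i|\le G,\qquad |f_i|\le D\sum_{j=1}^i|x_j|+\kappa H_i(x). \tag{2}
$$

Call it **subcritical** if in addition, for every $Y$, the constant $\kappa$ can be taken arbitrarily small by enlarging $D$.

For example, the growth is subcritical if $|f_i|\le c(y)\big(\sum_{j\le i}|x_j|+\sum_{2\le j\le i}|x_j|^{p_{ij}}\big)$, where $c$ is any continuous function and $1\le p_{ij}<i/(j-1)$.

### 2.2 The controller

Fix a continuous function $\varepsilon:\mathbb R\to(0,1]$ and put $\bar\varepsilon=\sup\varepsilon$. Each **level** $k\ge1$ has a radius $r_k=2^{-k}$, a trial order $n_k$ and a sampling period $h_k$. Either of the following schedules may be used.

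* If $n$ is known: $n_k=n$ and $h_k=1/k!$.
* If $n$ is unknown: $n_k$ is one plus the exponent of $2$ in $k$, and $h_k=2^{-k!}$.

We use only that $h_k\le1$ is decreasing, that $n_k=n$ infinitely often, and that

$$
\theta_k:=h_{k+1}h_k^{-\max(1,\,n_k/n)}\to0,\qquad T_*:=\sup_k(2n_k+1)h_k<\infty. \tag{3}
$$

For the second schedule, (3) follows from $n_k\le k$ and $h_{k+1}=h_k^{k+1}$. By (3), $h_k$ decays faster than every geometric sequence. Put $\lambda=(\ln2)/T_*$.

The controller stores the level $k$, a reset level $m$ and a test value $\nu$. Initially $k\ge1$ is arbitrary, $m=1$ and $\nu=\infty$. It operates in **cycles**. For a cycle starting at time $s$, write $d=n_k$, $h=h_k$ and $s_l=s+lh$.

**Trigger.** On each interval $[s_l,s_{l+1}]$, $0\le l\le 2d$, an **alarm** is raised as soon as

$$
|y(t)-y(s_l)|=\frac{r_k\,\varepsilon(y(s))}{2d+1}.
$$

Any alarm aborts the cycle, sets $k\leftarrow k+1$ and $\nu\leftarrow\infty$, and immediately starts a new cycle. Unless it is aborted, a cycle has three phases.

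**1. Listen.** Apply $u=0$ on $[s_0,s_1)$ and record $\mu=\max_{[s_0,s_1]}|y|$.

* If $\mu>\nu$, raise an alarm. Otherwise the cycle *passes the test*.
* If it passes, $k>m$ and $\mu\le h^k$, perform a **reset**: set $(k,m,\nu)\leftarrow(m,m+1,\infty)$ and start a new cycle.
* If there is no alarm or reset, put $a=\min(\mu,r_k/k)$ and $y^*=y(s)-\operatorname{sat}_a y(s)$.

**2. Probe.** Apply $u=ah^{-d}$ on $[s_1,s_{d+1})$. Let $P$ be the polynomial of degree at most $d$ with $P(l)=y(s_l)$ for $1\le l\le d+1$. Put $\hat\gamma=P^{(d)}/a$ if $a>0$ and $|P^{(d)}|\ge a/k$. Otherwise put $\hat\gamma=1$.

**3. Steer.** The *jet* of a function is the vector of its derivatives of orders $0,\dots,d-1$. Let $Q$ be the $C^{d-1}$ function on $[d+1,2d+1]$ such that

* its jet at $d+1$ is that of $P$;
* its jet at $2d+1$ is $(y^*,0,\dots,0)$;
* $Q^{(d)}$ equals a constant $v_l$ on $(d+l,d+l+1)$, for $1\le l\le d$.

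Apply $u=h^{-d}\operatorname{sat}_{r_k}(v_l/\hat\gamma)$ on $[s_{d+l},s_{d+l+1})$. At time $s_{2d+1}$, set $\nu\leftarrow\mu-a/2$ and start a new cycle at the same level.

The function $Q$ exists and is unique. Indeed, suppose both end jets vanish. Integration by parts shows that $Q^{(d)}$ is orthogonal to all polynomials of degree less than $d$. It has at most $d-1$ sign changes, so it is zero. The square linear system for $(v_l)$ is therefore invertible, and the $v_l$ are linear functions of the jet of $P-y^*$ at $d+1$.

The **events** are the alarm times and those instants $s_l$ that are reached. The input is constant between events, and data are transmitted only at events. As in [1], the sensor monitors $y$ between events. Here it needs a comparator and a peak detector.

### 2.3 Results

**Theorem 1.** *Let (1) be admissible, and assume one of the following.*

1. *The plant is subcritical or $n\le2$, and $\varepsilon$ is arbitrary.*
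2. *For each integer $Y\ge1$, constants $G_Y,D_Y,\kappa_Y$ satisfying (2) are fixed, and*
$$
\varepsilon(y)\le\big(B(n,G_Y)\,\kappa_Y\big)^{-n}\quad\text{with } Y=\lceil|y|\rceil+1,
$$
*where $B$ is the constant of Lemma 4.*

*Then there is $k_{\max}$, depending only on the plant and the controller, with the following property. For every $R\ge1$ there are $M,\delta,T>0$ such that every maximal closed-loop solution with $|x(0)|\le R$ and $k(0)\le R$ is defined on $[0,\infty)$ and satisfies:*

* **(a)** $|x(t)|+|u(t)|\le M|x(0)|e^{-\lambda t}$ *for all $t\ge0$.*
* **(b)** $|y(t)|\le|y(0)|+9\bar\varepsilon$ *for all $t\ge0$.*
* **(c)** *Consecutive events are at least $\delta$ apart. There are at most $M$ alarms and resets, so sampling is eventually periodic.*
* **(d)** *$k(t)\le k_{\max}$ for $t\ge T$. If $|x(0)|\le\delta$, then $k(t)\le\max\{k(0),k_{\max}\}$ for all $t\ge0$.*

Thus $\{x=0,\ k\le k_{\max}\}$ is stable and globally attractive, uniformly on bounded sets of initial data. This is the form of the conclusion in [1], with $1/h_k$ in the role of $L$.

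In case 1, the second schedule with $\varepsilon\equiv1$ uses no information about the plant. In case 2, a suitable $\varepsilon$ always exists, and choosing it requires neither $D_Y$ nor the signs of the $g_i$.

For the converse, let a controller be any causal rule that produces an input from the output history. Say that it has **finite resolution** if there are $\eta,T_1,U>0$ such that every continuous output $y:[0,T)\to[-\eta,\eta]$ with $T\le T_1$ produces a measurable input on $[0,T)$ with $|u|\le U$.

Our controller and that of [1] have this property. So does every feedback $\dot z=F(t,z,y)$, $u=K(t,z,y)$ with $F$ locally Lipschitz, $K$ continuous and $z(0)$ fixed. The definition excludes devices such as ideal differentiators.

**Theorem 2.** *Fix a controller of finite resolution. Consider plants with all $g_l\equiv1$, with $f_l=0$ for $l\ne i$, and with $f_i=\chi(t)\Phi(x)$, where $\chi$ is measurable and $|\chi|\le1$. In each of the following cases, some $\chi$ and some initial state give a closed-loop solution that escapes in finite time.*

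* **(a)** *$\Phi=|x_j|^p$, where $2\le j\le i\le n$ and $p>i/(j-1)$.*
* **(b)** *$\Phi=\kappa H_i$, where $3\le i\le n$ and $\kappa$ is large enough, depending on the controller.*
* **(c)** *$\Phi=\ell(H_i)H_i$, where $3\le i\le n$ and $\ell\ge0$ is any continuous function tending to infinity.*

Part (a) is essentially the obstruction of [10]. Part (b) shows that, for $n\ge3$, information on $\kappa$ cannot be dispensed with in case 2 of Theorem 1. Part (c) shows that $H_i$ cannot be multiplied by even an iterated logarithm.

## 3. The state while the output stays in a tube

For $h,r>0$ define

$$
[x]_h=\max_{2\le j\le n}h^{j-1}|x_j|,\qquad \rho_r(x)=\max_{2\le j\le n}\big(|x_j|/r\big)^{1/(j-1)}.
$$

In Lemmas 3 and 4, the constants $Y,G,D,\kappa$ are as in (2). Both lemmas are trivial for $n=1$.

**Lemma 3.** *There is $C_0=C_0(n,G)\ge1$ such that every solution with $|y|\le Y$ on a compact interval $J$ of length $h>0$ satisfies*

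$$
\max_J[x]_h\le C_0\Big(\operatorname{osc}_Jy+h^n\|u\|+\max_ih^i\|f_i\|\Big).
$$

*Here $\|\cdot\|$ is the supremum over $J$ along the solution.*

*Proof.* Put $A_1=\operatorname{osc}_Jy$, $A_j=h^{j-1}\|x_j\|$ for $2\le j\le n+1$, and $F=\max_ih^i\|f_i\|$.

Let $2\le j\le n$ and $0<\beta\le1$. Integrate the equation for $x_{j-1}$ over any subinterval of length $\beta h$. Since $g_{j-1}$ has constant sign, the mean value theorem gives a point of that subinterval where

$$
h^{j-1}|x_j|\le G(2A_{j-1}/\beta+F).
$$

On the same subinterval, $h^{j-1}x_j$ varies by at most $\beta(GA_{j+1}+F)$. Hence

$$
A_j\le G\beta A_{j+1}+(2G/\beta)A_{j-1}+2GF.
$$

We claim that for each $1\le j\le n$ and $\eta>0$,

$$
A_j\le\eta A_{j+1}+C(n,G,\eta)(A_1+F).
$$

This is trivial for $j=1$. For $j\ge2$, take $\beta=\min(1,\eta/(2G))$, use the claim for $j-1$ with parameter $\beta/(4G)$, and absorb the resulting term $A_j/2$. Finally, apply the claim with $\eta=1$ for $j=n,n-1,\dots,2$. ∎

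**Lemma 4.** *There is $B=B(n,G)\ge1$ with the following property. Let $0<r\le\min\{1,(B\kappa)^{-n}\}$. Suppose a solution on $[s,t]$, $s<t$, satisfies $|y|\le\bar y\le Y$, $|y-y(s)|\le r$ and $|u|\le U$. Then*

$$
\max_{[s,t]}\rho_r(x)\le B\max\Big\{\min\Big(\rho_r(x(s)),\frac1{t-s}\Big),\ D\Big(1+\frac{\bar y}r\Big),\ \Big(\frac Ur\Big)^{1/n}\Big\}.
$$

*Proof.* Put $S=4C_0$ and $\eta=2n/B$. Choose $B$ so large that

$$
S^n\eta<1,\qquad S(G+1)\eta\le\tfrac12e^{-GS},\qquad B\ge2e^{GS}.
$$

Let $\Lambda=\max_{[s,t]}\rho_r(x)$. We may assume that $\Lambda$ exceeds both $BD(1+\bar y/r)$ and $B(U/r)^{1/n}$. In particular $\Lambda\ge1$.

For $2\le j\le i$ we have $|x_j|\le r\Lambda^{j-1}$ and $i/(j-1)\ge1+1/n$. Therefore

$$
|f_i|\le nD(\bar y+r)\Lambda^{i-1}+n\kappa r^{1+1/n}\Lambda^i\le\eta r\Lambda^i,\qquad |u|\le\eta r\Lambda^n.
$$

Suppose $t-s\ge S/\Lambda$. Apply Lemma 3 on a subinterval of length $S/\Lambda$ that contains a point where $\rho_r=\Lambda$. This gives

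$$
Sr\le C_0(2r+2S^n\eta r)<4C_0r,
$$

a contradiction. Hence $\Lambda<S/(t-s)\le B/(t-s)$.

Now put $z_j=x_j/(r\Lambda^{j-1})$ for $2\le j\le n$. Then $\max_{[s,t]}|z|=1$ and $|\dot z|\le\Lambda\big(G|z|+(G+1)\eta\big)$. Since $\Lambda(t-s)<S$, Gronwall's inequality gives

$$
1\le e^{GS}\big(|z(s)|+S(G+1)\eta\big).
$$

Thus $|z(s)|\ge\frac12e^{-GS}\ge1/B$. As $|z(s)|\le1$, we conclude that $\rho_r(x(s))\ge\Lambda|z(s)|\ge\Lambda/B$. ∎

From here until the end of Section 4, the hypotheses of Theorem 1 are in force.

**Corollary 5.**

* **(a)** *For every $R$ there is $R'$ such that any solution on an interval $[s,t]$ with $|x(s)|\le R$, $|u|\le R$ and $|y-y(s)|\le\varepsilon(y(s))$ satisfies $|x|\le R'$ there.*
* **(b)** *For every $Y$ there are $b_0,C_1>0$, independent of $k$, with the following property. If a listening interval at level $k$ is completed with $\mu\le Y$ and $\min(\mu,r_k)\le b_0$, then $[x]_{h_k}\le C_1\min(\mu,r_k)$ on that interval.*

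*Proof.* (a) For a subcritical plant, take $Y=R+1$, choose $\kappa\le1/B(n,G)$, and use Lemma 4 with $r=1$.

In case 2 of Theorem 1, use Lemma 4 with $r=\varepsilon(y(s))$ and $Y=\lceil|y(s)|\rceil+1$. For $|y(s)|\le R$, only finitely many $Y$ occur and $r$ is bounded away from zero.

The case $n=1$ is trivial. For $n=2$, put $Y=R+1$ and $X=2GDY$. On an interval where $|x_2|\ge X$, the derivative $\dot y$ has constant sign, $|\dot y|\ge|x_2|/(2G)$, and $|\dot x_2|\le Cx_2^2$ with $C=C(R)$. Hence $\big|\frac{d}{dt}\ln|x_2|\big|\le2GC|\dot y|$. On such an interval $y$ is monotone and varies by at most $2$. Since $|x_2(s)|\le X$, we get $|x_2|\le Xe^{4GC}$ throughout.

(b) If $\mu>0$, use Lemma 4 with $r=2\min(\mu,r_k)$, $\bar y=\mu$ and $U=0$. This is permitted when $b_0$ is small. Since $\mu/r\le\max(1,Y/r_k)\le C/h_k$, we obtain $\rho_r\le C/h_k$, which gives the claim. If $\mu=0$, use Lemma 4 with $\bar y=0$ and let $r\to0$. ∎

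## 4. Proof of Theorem 1

A **stage** is the time between consecutive changes of level. A **run** is the time between consecutive resets. The first stage and the first run start at time $0$, and the last ones may be infinite. Within a run, the level increases by one from each stage to the next.

During a cycle at level $k$ that starts at $s$, the construction gives

$$
|y(t)-y(s)|\le r_k\varepsilon(y(s)),\qquad |u(t)|\le r_kh_k^{-n_k},\qquad |u(t)|\le C(k)\max_{[s,t]}|y|. \tag{4}
$$

The last bound uses $a\le\mu$, $|y^*|\le|y(s)|$ and $|\hat\gamma|\ge1/k$.

### 4.1 Estimates valid at every level

**Lemma 6.** *During a stage at level $k$ that starts at $s$, we have $|y|\le|y(s)|+3\bar\varepsilon r_k$.*

*Proof.* By (4), $|y|\le|y(s)|+\bar\varepsilon r_k$ on the first cycle. The values of $\mu$ in cycles that pass the test are nonincreasing, so each such cycle starts with $|y|\le|y(s)|+\bar\varepsilon r_k$. Every cycle after the first follows one that passed. Apply (4) to these two cycles. ∎

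**Lemma 7.** *For all $k$ and $R$ there is $M$ such that, during any stage at level $k$ that starts at $s$ with $|x(s)|\le R$,*

$$
|x(t)|+|u(t)|\le M|x(s)|e^{-\lambda(t-s)}. \tag{5}
$$

*In particular, the solution does not escape during a stage.*

*Proof.* Consider a cycle at level $k$ that starts at $t_0$ with $|x(t_0)|\le R_0$. By (4) and Corollary 5(a), $|x|$ is bounded on the cycle in terms of $k$ and $R_0$. So (2) gives $|f|\le C|x|$ there. The last bound in (4) and Gronwall's inequality, applied to $\max_{[t_0,t]}|x|$, yield

$$
|x|+|u|\le C(k,R_0)\,|x(t_0)|\quad\text{on the cycle}. \tag{6}
$$

In the rest of this proof, constants may depend on $k$ and $R$. Let $t_j$ and $\mu_j$ be the starting time and the recorded value of the $j$-th cycle of the stage. We have $\mu_1\le R+1$. If cycle $j+1$ passes the test, then

$$
\mu_{j+1}\le\mu_j-\tfrac12\min(\mu_j,r_k/k).
$$

Take $b_0$ from Corollary 5(b) with $Y=R+1$. There is $j_0=j_0(k,R)$ such that every passing cycle $j\ge j_0$ satisfies

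$$
\mu_j\le\min(b_0,r_k/k),\qquad \mu_j\le2^{j_0-j}\mu_{j_0}.
$$

Repeated use of (6) gives $|x|+|u|\le C|x(s)|$ on the first $j_0$ cycles. In particular $\mu_{j_0}\le C|x(s)|$, if it is defined.

If cycle $j+1$ exists and $j\ge j_0$, then cycle $j$ passed. Corollary 5(b) gives $|x(t_j)|\le C\mu_j\le C2^{-j}|x(s)|$. Two applications of (6) give $|x|+|u|\le C2^{-j}|x(s)|$ on cycle $j+1$. On that cycle $t-s\le(j+1)T_*$, and (5) follows. ∎

### 4.2 High levels of the correct order raise no alarm

**Lemma 8.** *For every $Y$ there are $k_1$ and $\delta_1\in(0,1]$ with the following property. Consider a stage at a level $k\ge k_1$ with $n_k=n$, during which $|y|\le Y$. If it starts with $[x]_{h_k}\le\delta_1r_k$, then it is not ended by an alarm.*

*Proof.* Write $h=h_k$. Consider a cycle of the stage that starts at $s$ with $[x(s)]_h\le\delta_1r_k$. We prove two statements.

* The trigger does not fire in this cycle.
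* If the cycle is completed, the next one starts with $[x]_h\le\delta_1r_k$ and has $|y|\le\nu$ while listening.

Since the first cycle has $\nu=\infty$, the lemma follows by induction. Below, $C$ and $O(\cdot)$ depend only on the plant and $Y$, and not on $k$ or $\delta_1$.

*Scaling.* Put

$$
\omega=r_k^{1/n},\qquad b=[x(s)]_h+\min(|y(s)|,r_k/k)\le(\delta_1+1/k)\,r_k.
$$

If $b=0$, then $x(s)=0$. By (6) the state stays at zero, and both statements hold. Assume $b>0$. Since $|y(s)|/b\le\max(1,kY/r_k)$, for large $k$ we have

$$
h\le\omega,\qquad h|y(s)|\le\omega b. \tag{7}
$$

Use the time $\tau=(t-s)/h$, and let $I$ be the part of $[0,2n+2]$ during which the stage lasts. It covers at most the present cycle and the next listening interval. Put $\bar g_i=g_i(s,y(s))$, $\gamma=\bar g_1\cdots\bar g_n$ and $v=h^nu$. Define

$$
\xi_1=y-y(s),\qquad \xi_j=h^{j-1}\bar g_1\cdots\bar g_{j-1}x_j\quad(2\le j\le n+1).
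$$

Then $\xi_{n+1}=\gamma v$, and $\xi=(\xi_1,\dots,\xi_n)$ satisfies

$$
\frac{d\xi_j}{d\tau}=\xi_{j+1}+w_j,\qquad w_j=\Big(\frac{g_j}{\bar g_j}-1\Big)\xi_{j+1}+\bar g_1\cdots\bar g_{j-1}h^jf_j. \tag{8}
$$

Note that $h^i|x_j|^{i/(j-1)}=(h^{j-1}|x_j|)^{i/(j-1)}$. Together with (2) and the Lipschitz property of $g_i$, this gives, whenever $|\xi|\le1$,

$$
|w|\le C\big[(h+|\xi|^{1/n})(|\xi|+|v|)+h|y(s)|\big]. \tag{9}
$$

We use the following consequence three times.

> $(*)$ For each $\alpha\ge0$ there is $C_\alpha$ such that, for all large $k$: if $|v|\le\alpha b$ on an initial segment of $I$, then $|\xi|\le C_\alpha b$ and $|w|\le C_\alpha\omega b$ on that segment.

To prove it, note that $|\xi(0)|\le Cb$. As long as $|w|\le b$, integrating (8) gives $|\xi|\le C'b$, where $C'$ depends on $\alpha$. As long as $|\xi|\le2C'b$, the bounds (7), (9) and $b\le2r_k$ give $|w|\le C_\alpha\omega b\le b$ for large $k$. So $|\xi|$ never reaches $2C'b$.

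Each of the next steps is used only as far as the cycle actually proceeds.

*Listening.* Here $v=0$, so $(*)$ gives $|\xi|\le Cb$. When listening is completed,

$$
a\le\min(|y(s)|,r_k/k)+\max_{[0,1]}|\xi_1|\le Cb.
$$

For large $k$ we have $r_k\le b_0$, so Corollary 5(b) gives a reverse bound:

$$
b\le C_1\min(\mu,r_k)+a\le Cka. \tag{10}
$$

In particular $a>0$.

*Probing.* Here $v=a\le Cb$, so $(*)$ applies again. On $[1,n+1]$, compare $\xi$ with the solution $\xi^0$ of (8) with $w=0$ and $\xi^0(1)=\xi(1)$. They differ by $O(\omega b)$.

The function $P^0=y(s)+\xi_1^0$ is a polynomial of degree at most $n$ whose $n$-th derivative is $\gamma a$. At the nodes $1,\dots,n+1$ it differs from $P$ by $O(\omega b)$. Hence all coefficients of $P-P^0$ are $O(\omega b)$.

By (10), $P^{(n)}/a=\gamma+O(k\omega)$. Since $|\gamma|\ge G^{-n}$ and $k\omega\to0$, the default value $\hat\gamma=1$ is not used for large $k$. Thus

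$$
\hat\gamma=\gamma+O(k\omega),\qquad \big(\text{jet of }P-y(s)\text{ at }n+1\big)=\xi(n+1)+O(\omega b). \tag{11}
$$

*Steering.* By (11) and $|y^*-y(s)|\le a$, we have $v_l=O(b)$ and $v_l/\hat\gamma=O(b)$. So $(*)$ applies on all of $I$, and $|\xi|\le Cb$ there.

Recall that $b\le(\delta_1+1/k)r_k$. Fix $\delta_1$ so small that, for all large $k$,

$$
|v_l/\hat\gamma|\le r_k,\qquad 2\max_I|\xi_1|<\frac{r_k}{2n+1}\min_{[-Y,Y]}\varepsilon.
$$

Then the input saturation is inactive, and the trigger does not fire on $I$. This proves the first statement.

Extend $Q$ by the constant $y^*$ beyond $2n+1$. The jet of $Q-y(s)$ solves the unperturbed integrator chain with input $Q^{(n)}$. By (11), its value at $n+1$ is $\xi(n+1)+O(\omega b)$, and $\gamma v=Q^{(n)}+O(k\omega b)$ from then on. Hence, on $I\cap[2n+1,2n+2]$ and for large $k$,

$$
|y-y^*|+[x]_h\le Ck\omega b\le Ck^2\omega a\le\tfrac12\delta_1a.
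$$

The next cycle therefore starts with $[x]_h\le\delta_1r_k$. Since $|y^*|=\max(|y(s)|-a,0)\le\mu-a$, it also has $|y|\le\mu-a/2=\nu$ while listening. ∎

### 4.3 Every run has boundedly many stages

**Lemma 9.** *For every $R$ there are $K$ and $M$ with the following property. A run that starts at time $s$, at a level at most $R$ and with $|x(s)|\le R$, never exceeds level $K$ and satisfies (5) throughout.*

*Proof.* By Lemma 6, $|y|\le Y:=R+3$ during the run. Take $G,D,\kappa$ and $k_1,\delta_1$ for this $Y$. If the run reaches level $k$, let $t^{(k)}$ be the time at which it does, and put

$$
q_k=h_k\,\rho_{r_k}\big(x(t^{(k)})\big),\qquad E_k=h_k^{-\max(1,\,n_k/n)}.
$$

For large $k$, (4) allows us to apply Lemma 4 on each cycle at level $k$, with $r=r_k$, $\bar y=Y$ and $U=r_kh_k^{-n_k}$. Both $D(1+Y/r_k)$ and $(U/r_k)^{1/n}$ are at most $CE_k$.

A completed cycle lasts at least $h_k$, so it ends with $\rho_{r_k}\le CE_k$. The last cycle of the stage starts either at $t^{(k)}$ or at the end of a completed cycle. Applying Lemma 4 to it gives

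$$
\rho_{r_k}\big(x(t^{(k+1)})\big)\le C\max\{q_k/h_k,\ E_k\}\le CE_k\max\{q_k,1\}.
$$

Since $\rho_{r/2}\le2\rho_r$, it follows that

$$
q_{k+1}\le C_2\,\theta_k\max\{q_k,1\}, \tag{12}
$$

with $C_2$ independent of $k$ and of the solution.

Choose $k_2\ge R$ such that (12) holds and $C_2\theta_k\le1$ for all $k\ge k_2$. Applying Lemma 7 to the levels below $k_2$ gives $q_{k_2}\le\bar q$ for some $\bar q=\bar q(R)\ge1$. By (12), $q_k\le\bar q$ for all $k\ge k_2$ that are reached, and hence $q_{k+1}\le C_2\bar q\,\theta_k$.

By (3), we can fix $K>\max(k_1,k_2)$ with $n_K=n$ and $C_2\bar q\,\theta_{K-1}\le\delta_1$. If level $K$ is reached, its stage starts with

$$
[x]_{h_K}\le r_K\max_{2\le j\le n}q_K^{j-1}\le\delta_1r_K.
$$

By Lemma 8, this stage is not ended by an alarm. So the run has at most $K$ stages, and concatenating the estimates of Lemma 7 gives (5). ∎

### 4.4 Conclusion

*The number of resets.* Take $k_1,\delta_1$ from Lemma 8 with $Y=3$, and $b_0,C_1$ from Corollary 5(b) with $Y=1$. Fix $k_*\ge\max(n,k_1)$ such that

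$$
n_{k_*}=n,\qquad h_{k_*}\le\min\{\delta_1r_{k_*},\ b_0,\ 1/C_1\}.
$$

This choice does not depend on the initial data.

The $j$-th reset leads to level $j$. Suppose the $k_*$-th reset occurs. It comes from a level $k>k_*$ with $\mu\le h_k^k$. At that instant $|y|\le1$, and Corollary 5(b) gives

$$
|x_j|\le C_1h_k^{k+1-j}\le C_1h_k\le1\qquad(2\le j\le n).
$$

The new stage therefore starts with $[x]_{h_{k_*}}\le h_{k_*}\le\delta_1r_{k_*}$, and it has $|y|\le3$ by Lemma 6. By Lemma 8 it has no alarm. It has no reset either, because now $k=k_*<m$.

Hence there are at most $k_*$ resets, each leads to a level at most $k_*$, and $m\le k_*+1$ at all times.

*Completeness and (a).* Apply Lemma 9 successively to the at most $k_*+1$ runs. This bounds the level by some $K=K(R)$, bounds the number of stages, and gives (a) on the interval of existence. The state is bounded and events cannot accumulate in finite time, so the solution is defined on $[0,\infty)$.

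*(b).* Level $k$ can occur only in the initial run and in the runs that start at levels $1,\dots,k$. By Lemma 6,

$$
|y(t)|\le|y(0)|+3\bar\varepsilon\sum_{k\ge1}(k+1)2^{-k}=|y(0)|+9\bar\varepsilon.
$$

*(c).* By (a) and (2), $|\dot y|\le V$ for some $V=V(R)>0$. Since $k\le K$ and $|y|\le R+9$, all trigger thresholds are at least some $\Delta=\Delta(R)>0$. Between consecutive events, either a full sampling period elapses or $y$ moves by a threshold. So events are at least $\min(h_K,\Delta/V)$ apart. The number of alarms and resets was bounded above.

*(d).* Put $k_{\max}=k_*+2$ and $\zeta=\min(h_K^K,\Delta/3)$. By (a), there is $T_0=T_0(R)$ such that $|x(t)|\le\zeta$ for $t\ge T_0$.

Consider a cycle that starts at or after $T_0$ at a level $k\ge k_{\max}$. The trigger cannot fire, $\mu\le h_k^k$, and $k>m$. So the cycle ends after listening, by a reset or by a failed test. If it is the first cycle of its stage, then $\nu=\infty$, so it ends by a reset. This has two consequences.

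* If the level is below $k_{\max}$ at some time $t\ge T_0$, it never exceeds $k_{\max}$ afterwards.
* If the level at $T_0$ is at least $k_{\max}$, a reset occurs by time $T_0+3T_*$.

The first assertion of (d) follows with $T=T_0+3T_*$. If $M|x(0)|\le\zeta$, the same argument applies with $T_0=0$ and includes the initial stage. This gives the second assertion and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\eta,T_1,U$ be the resolution constants of the controller, and let $0<T\le\min(1,T_1)$. We prescribe a smooth output $y:[0,T)\to[-\eta,\eta]$ and let $u$ be the controller's response to it.

Put $x_l=y^{(l-1)}$ for $l\le i$. If $i<n$, obtain $x_{i+1},\dots,x_n$ by integrating $u$ from zero initial values. In all cases $|x_{i+1}|\le U$. Suppose that

$$
|y^{(i)}(t)|+U\le\Phi(x(t))\qquad(0\le t<T). \tag{13}
$$

Define $\chi=(y^{(i)}-x_{i+1})/\Phi(x)$ on $[0,T)$, and $\chi=0$ afterwards. Then $|\chi|\le1$, and $x$ is a closed-loop solution on $[0,T)$. It remains to choose $y$ so that (13) holds and $|x(t)|\to\infty$ as $t\to T$.

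Write $s=T-t$. The positive constants $c,C$ below do not depend on $T$.

**(a)** Choose $\sigma\in(0,1)$ with $p(j-1-\sigma)>i-\sigma$, and put $y=s^\sigma$. Then

$$
|y^{(i)}|+U\le Cs^{-(i-\sigma)},\qquad |x_j|^p=c\,s^{-p(j-1-\sigma)}.
$$

For small $T$, both $|y|\le\eta$ and (13) hold. Moreover $|x_j|\to\infty$.

**(b), (c)** Put $y=\eta\cos(\ln s)$. Then

$$
x_2=\frac{\eta\sin(\ln s)}{s},\qquad x_3=\frac{\eta\,(\sin(\ln s)-\cos(\ln s))}{s^2}.
$$

The numerators are periodic in $\ln s$ and have no common zero. Since $i\ge3$,

$$
H_i(x)\ge|x_2|^i+|x_3|^{i/2}\ge c\,s^{-i},\qquad |y^{(i)}|+U\le Cs^{-i}.
$$

In particular $|x|\to\infty$. In case (b), (13) holds whenever $\kappa\ge C/c$. In case (c), it holds once $T$ is so small that $\ell\ge C/c$ on $[cT^{-i},\infty)$. ∎

## 6. Scope

As in [1], measurements are exact, and there are no inverse dynamics or persistent disturbances. Results that treat those features, tracking, or sublinear growth at the origin are not subsumed by Theorem 1. For $n=2$, Theorem 2 shows only that the exponent is sharp. The sampling rates, especially for unknown $n$, are chosen to make the proof work and are not proposed as practical tuning.

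## References

The descriptions of [2], [6] and [9] are from memory, and that of [3] is based on its abstract. No proof above depends on a cited result.

1. J. Peralez, V. Andrieu, M. Nadri, U. Serres, *Event-triggered output feedback stabilization via dynamic high-gain scaling*, arXiv:1605.07425 (2016).
2. F. Li, Y. Liu, *Adaptive event-triggered output-feedback controller for uncertain nonlinear systems*, Automatica 117 (2020).
3. Y. Zhang, S. Jin, H. Li, Y. Pan, *Adaptive event-triggered output-feedback stabilization for nonlinear systems with function control coefficients*, Nonlinear Anal. Model. Control 31 (2026), 330–350.
4. J. Schaa, T. Berger, *Event-triggered funnel control for output reference tracking of unknown nonlinear systems*, arXiv:2610.22153 (2026).
5. L. Praly, *Asymptotic stabilization via output feedback for lower triangular systems with output dependent incremental rate*, IEEE Trans. Automat. Control 48 (2003).
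6. Y. Wang, Y. Liu, *Global output-feedback control by exploiting high-gain dynamic-compensation mechanisms*, SIAM J. Control Optim. 62 (2024).
7. J. Schaa, T. Berger, *Funnel control with input filter for nonlinear systems of higher relative degree*, arXiv:2605.19777 (2026).
8. V. Andrieu, L. Praly, A. Astolfi, *Homogeneous approximation, recursive observer design, and output feedback*, SIAM J. Control Optim. 47 (2008); arXiv:0903.0298.
9. H. Lei, W. Lin, *Robust control of uncertain systems with polynomial nonlinearity by output feedback*, Int. J. Robust Nonlinear Control 19 (2009).
10. F. Mazenc, L. Praly, W. P. Dayawansa, *Global stabilization by output feedback: examples and counterexamples*, Systems Control Lett. 23 (1994), 119–125.
11. B. Mårtensson, *The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization*, Systems Control Lett. 6 (1985).
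12. M. Fu, B. R. Barmish, *Adaptive stabilization of linear systems via switching control*, IEEE Trans. Automat. Control 31 (1986).
13. D. E. Miller, E. J. Davison, *An adaptive controller which provides an arbitrarily good transient and steady-state response*, IEEE Trans. Automat. Control 36 (1991).
14. D. E. Miller, *A new approach to model reference adaptive control*, IEEE Trans. Automat. Control 48 (2003).
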